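# Sharp Hölder and fractional inequalities in mixed-norm Lorentz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Sun determined when Hölder's inequality holds for mixed weak norms in two variables, and applied it to the fractional multiplier $T_\gamma$. We determine all exponents for which Hölder's inequality holds in the full scale of mixed Lorentz spaces, in any number of variables. We do the same for the boundedness of $T_\gamma$, and find that the proportionality hypothesis in their weak-type theorem for $T_\gamma$ is not necessary. We also find the best constant in the associated geometric inequality for every pair of exponents.

## 1. Introduction

Let $x=(x_1,\dots,x_d)\in\mathbb R^{n_1}\times\dots\times\mathbb R^{n_d}$ and $\mathbf p\in(0,\infty]^d$. The mixed norm $\|f\|_{\mathbf p}$ takes the $L^{p_1}$ norm in $x_1$, then the $L^{p_2}$ norm in $x_2$, and so on. Write $\|E\|_{\mathbf p}=\|\chi_E\|_{\mathbf p}$. For $0<s\le\infty$, define $L^{\mathbf p,s}$ by
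$$\|f\|_{\mathbf p,s}=\Big\|\lambda\,\|\{|f|>\lambda\}\|_{\mathbf p}\Big\|_{L^s((0,\infty),\,d\lambda/\lambda)} .$$
For $d=1$ this is the Lorentz space. For $s=\infty$ it is the mixed weak space of [CS]. The iterated weak norm $\|f\|_{W^{\mathbf p}}$ is defined like $\|f\|_{\mathbf p}$, with $L^{p_i,\infty}$ in place of each $L^{p_i}$.

For $\gamma>0$ put $T_\gamma f(x)=|x|^{-\gamma}f(x)$. On $\mathbb R^n\times\mathbb R^n$ this is pointwise comparable to the operator of [CS], since $|x_1+x_2|+|x_1-x_2|\approx|x|$.

### Previous results

Results of [CS] are quoted from the arXiv version.

* **Products.** Let $1/r_i=1/p_i+1/q_i$. For $d=1$ and finite $p,q$, O'Neil's inequality [O] gives $L^{p,s}\cdot L^{q,t}\subset L^{r,u}$ when $1/u\le 1/s+1/t$. For $d=2$, Chen and Sun [CS, Theorem 2.14] proved that $\|fg\|_{\mathbf r,\infty}\lesssim\|f\|_{\mathbf p,\infty}\|g\|_{\mathbf q,\infty}$ if and only if $p_1q_2=p_2q_1$. This is also the result recorded in the survey [HY].
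* **The operator $T_\gamma$.** Let $d=2$, $r_i\le p_i$ and $\gamma=n\sum(1/r_i-1/p_i)$. By [CS, Theorem 3.4], $T_\gamma$ maps $W^{\mathbf p}$ to $W^{\mathbf r}$. It maps $L^{\mathbf p,\infty}$ to $L^{\mathbf r,\infty}$ provided $p_1r_2=p_2r_1$. Counterexamples with $p_1=r_1$ or $p_2=r_2$ are given in [CS, Remark 3.6].
* **The geometric inequality.** Chen [C] proved $\|f\|_p\|g\|_q\le C\sup|f(x)g(y)||x-y|^{n/p+n/q}$; see also [CS, Corollary 3.3]. The best constant was found in [C] for $p=q$.

Later work [CS2, M] treats fractional integrals on mixed Lebesgue spaces and real interpolation of iterated Lorentz spaces. To my knowledge, the three results above have not been improved.

### New results

Let $1/r_i=1/p_i+1/q_i$. We assume some $r_i$ is finite, since otherwise all three spaces equal $L^\infty$. Put $v_i=(1/p_i,1/q_i)$. Let $\kappa$ be the first index such that $v_1,\dots,v_\kappa$ span $\mathbb R^2$, with $\kappa=d+1$ if there is none. Then $v_1,\dots,v_{\kappa-1}$ span a line, so there is a unique $\theta\in[0,1]$ with
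$$1/p_i=\theta/r_i,\qquad 1/q_i=(1-\theta)/r_i\qquad(i<\kappa).$$
If all $p_i,q_i$ are finite, then $0<\theta<1$ and $\kappa$ is the first index with $p_\kappa/q_\kappa\ne p_1/q_1$.

**Theorem 1.** *Let $0<s,t,u\le\infty$ and $\varepsilon=\frac1s+\frac1t-\frac1u$. The inequality*
$$\|fg\|_{\mathbf r,u}\le C\|f\|_{\mathbf p,s}\|g\|_{\mathbf q,t}\tag{1}$$
*holds for all $f,g$ if and only if $\varepsilon\ge0$ and, for all $\kappa\le i\le m\le d$,*
$$\frac1u\le\frac1{p_i}+\frac1t,\qquad \frac1{p_m}-\frac1{p_i}\le\varepsilon,\tag{P}$$
$$\frac1u\le\frac1s+\frac1{q_i},\qquad \frac1{q_m}-\frac1{q_i}\le\varepsilon,\tag{Q}$$
$$\frac1{r_i}\le\frac1s+\frac1t,\qquad \frac1{r_i}-\frac1{r_m}\le\varepsilon,\tag{R}$$
*with one proviso: if $\theta=0$ then (P), and if $\theta=1$ then (Q), is required for all $1\le i\le m\le d$.*

For $d=2$ and $0<\theta<1$, the right-hand conditions reduce to $\varepsilon\ge0$. In three variables they are new obstructions. For example, take $\mathbf p=(2,8,\frac87)$, $\mathbf q=(2,\frac87,8)$ and $s=t=u=2$. Then $\varepsilon>0$ and all left-hand conditions hold, but (1) fails.

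The Chen–Sun characterization is the case $d=2$, $s=t=u=\infty$. In the weak case we also obtain the best constant.

**Corollary 2.** *For $s=t=u=\infty$, (1) holds if and only if $\kappa=d+1$. The best constant is then*
$$C_0=\big(\theta^{\theta}(1-\theta)^{1-\theta}\big)^{-1/r_*},\qquad r_*=\min_i r_i\quad(0^0=1).$$

**Theorem 3.** *Let $\gamma>0$, $\mathbf p,\mathbf r\in(0,\infty]^d$ and $0<s,u\le\infty$. Then $T_\gamma:L^{\mathbf p,s}\to L^{\mathbf r,u}$ is bounded if and only if the following hold.*

1. *$r_i\le p_i$ for all $i$, and $\gamma=\sum n_i(1/r_i-1/p_i)$.*
2. *$s\le u$; moreover $u=\infty$ if $p_1=\dots=p_m=\infty$.*
3. *$s\le r_i$ and $p_i\le u$ whenever $\max(m,z)\le i\le d$.*

*Here $m$ is the last index with $r_m<p_m$, and $z$ is the first index with $r_z=p_z<\infty$ ($z=d+1$ if there is none).*

In particular, under condition 1, $T_\gamma:L^{\mathbf p,\infty}\to L^{\mathbf r,\infty}$ is bounded **if and only if no index satisfies $r_i=p_i<\infty$**. This replaces the hypersurface $p_1r_2=p_2r_1$ of [CS] by the exact range.

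The spaces $L^{\mathbf p,\infty}$ and $W^{\mathbf p}$ are in general incomparable [CS, Theorem 2.2]. Nevertheless, in the interior of the range $T_\gamma$ maps each of them into both weak targets, and the inner weak norms of the iterated target can be made strong.

**Theorem 4.** *Let $d\ge2$, $r_i<p_i$ for all $i$, and $\gamma=\sum n_i(1/r_i-1/p_i)$. Then*
$$\|T_\gamma f\|_{\mathbf r,\infty}+\Big\|\,\|T_\gamma f(\cdot,x_d)\|_{(r_1,\dots,r_{d-1})}\Big\|_{L^{r_d,\infty}_{x_d}}\lesssim\min\{\|f\|_{\mathbf p,\infty},\|f\|_{W^{\mathbf p}}\}.$$

**Theorem 5.** *Let $0<p,q<\infty$ and $\alpha=q/(p+q)$. For $f\in L^p(\mathbb R^n)$ and $g\in L^q(\mathbb R^n)$,*
$$\|f\|_p\|g\|_q\le\Big[|\mathbb S^{n-1}|\,\alpha^\alpha(1-\alpha)^{1-\alpha}B\big(n\alpha,n(1-\alpha)\big)\Big]^{\frac1p+\frac1q}\operatorname*{ess\,sup}_{x,y}|f(x)g(y)|\,|x-y|^{\frac np+\frac nq},$$
*where $B$ is the Beta function. Equality holds for*
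$$f(x)=(1+|x|^{1+p/q})^{-n/p},\qquad g(y)=(1+|y|^{1+q/p})^{-n/q}.$$

## 2. Preliminaries

We may take all functions nonnegative. Implicit constants depend only on exponents and dimensions. A *box* is a product $U_1\times\dots\times U_d$ of sets of finite positive measure, called its *sides*. Its norm is $\prod|U_i|^{1/p_i}$.

Mixed norms satisfy Hölder's inequality and monotone convergence. If $0<\varrho\le\min(1,p_1,\dots,p_d)$, then $\|\cdot\|_{\mathbf p}^\varrho$ is countably subadditive. We use three further elementary facts.

**(A) Discretization.** We have
$$\|f\|_{\mathbf p,s}\approx\big\|(2^j\|\{f>2^j\}\|_{\mathbf p})_j\big\|_{\ell^s},$$
so $L^{\mathbf p,s}$ increases with $s$. For disjoint sets $E_j$ and fixed $\Lambda>1$,
$$\Big\|\sum_j\Lambda^j\chi_{E_j}\Big\|_{\mathbf p,s}\approx\big\|(\Lambda^j\|E_j\|_{\mathbf p})_j\big\|_{\ell^s}.$$
The lower bound is immediate. The upper bound follows from $\varrho$-subadditivity, with $\varrho\le s$, and Young's inequality for convolution with a geometric sequence.

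**(B) Separation.** Call sets $E_\nu$ *separated at level $i$* if their projections to the $x_i$-space are disjoint and $E_\nu=E'_\nu\times U$ for one set $U$ in the variables $x_{i+1},\dots,x_d$. Then
$$\Big\|\bigcup_\nu E_\nu\Big\|_{\mathbf p}=\big\|(\|E_\nu\|_{\mathbf p})_\nu\big\|_{\ell^{p_i}}.$$

**(C) Envelopes.** For a bounded nonzero sequence $a_j\ge0$, put $\tilde a_j=\sup_{h\in\mathbb Z}2^{-|h|/2}a_{j+h}$, as in Tao's frequency envelopes. Then
$$a_j\le\tilde a_j,\qquad 2^{-1/2}\le\tilde a_{j+1}/\tilde a_j\le2^{1/2}.$$
Bounding the supremum by a sum and using $\varrho$-subadditivity gives $\|\tilde a\|_{\ell^s}\lesssim\|a\|_{\ell^s}$. The same holds in $\ell^s(L^{\mathbf p})$ when the $a_j$ are functions and the envelope is taken pointwise.

We also need a mixed-norm version of the Gibbs variational principle. Our use of it follows the duality between entropy and Brascamp–Lieb inequalities [CC].

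Consider a finite product of Euclidean spaces and copies of $\mathbb Z$, with Lebesgue and counting measure. Call a random vector $Y$ *tame* if it has a bounded density $w$ with bounded support. Its entropy $H(Y)=-\mathbb E\log w(Y)$ is finite, and its marginals are tame. Write $H(U\mid U')=H(U,U')-H(U')$ and $Y_{>i}=(Y_{i+1},Y_{i+2},\dots)$.

**Lemma 6.** *For bounded $\phi\ge0$ and tame $Y$,*
$$\mathbb E\log\phi(Y)+\sum_i\frac1{p_i}H(Y_i\mid Y_{>i})\le\log\|\phi\|_{\mathbf p}.$$
*If $\phi$ has bounded support and is not a.e. zero, the supremum of the left side over tame $Y$ equals the right side.*

*Proof.* In one variable with $p<\infty$, the left side is $p^{-1}\mathbb E\log(\phi^p/w)(Y)$. Jensen's inequality gives the bound, with equality for $w=\phi^p/\int\phi^p$. For $p=\infty$ the bound is clear, and the uniform distribution on $\{\phi\ge e^{-\delta}\|\phi\|_\infty\}$ comes within $\delta$ of equality.

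In general put $\psi(y_{>1})=\|\phi(\cdot,y_{>1})\|_{p_1}$. The inequality follows from the one-variable case conditionally on $Y_{>1}$, and induction applied to $\psi$.

For the converse, where $\psi>0$ let $w(\cdot\mid y_{>1})$ be the one-variable density just described. Each such density is bounded. Let $\psi_M$ be the restriction of $\psi$ to the set where $\|w(\cdot\mid y_{>1})\|_\infty\le M$. Then $\psi_M\uparrow\psi$. Take $M$ large, choose by induction a nearly optimal tame $Y_{>1}$ for $\psi_M$, and give $Y_1$ the conditional density $w$. The resulting vector is tame and nearly optimal. ∎

## 3. Sufficiency in Theorem 1

By symmetry assume $\theta>0$. By monotone convergence assume that $f,g$ are bounded with bounded support.

Write $x=(x',y)$ with $x'=(x_1,\dots,x_{\kappa-1})$, and split $\mathbf p=(\mathbf p',\mathbf p'')$, $\mathbf q$ and $\mathbf r$ accordingly. If $\kappa=d+1$, the variable $y$ is absent and sums over $\kappa\le i\le d$ are empty. Put
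$$a_j(y)=2^j\|\{f(\cdot,y)>2^j\}\|_{\mathbf p'},\qquad b_k(y)=2^k\|\{g(\cdot,y)>2^k\}\|_{\mathbf q'},$$
$$c_l(y)=2^l\|\{(fg)(\cdot,y)>2^l\}\|_{\mathbf r'}.$$
These are bounded functions of both arguments. By (A) and (C), it suffices to prove
$$\|c\|_{\ell^u(L^{\mathbf r''})}\lesssim\|\tilde a\|_{\ell^s(L^{\mathbf p''})}\|\tilde b\|_{\ell^t(L^{\mathbf q''})}.\tag2$$

### Step 1: the inner variables

**Claim.** *On $\{(l,y):c_l(y)>0\}$ there are measurable integer-valued functions $j(l,y)$, $k(l,y)$ with $j+k=l$ and*
$$c_l(y)\le C\,\tilde a_j(y)\,\tilde b_k(y).\tag3$$
*If $\theta<1$, then for fixed $y$ both $l\mapsto j$ and $l\mapsto k$ are at most $C$-to-one. If $\theta=1$, then $k$ depends only on $y$.*

Fix $y$ and write $\mu(E)=\|E\|_{\mathbf r'}$.

Suppose $\theta<1$. Then $\|E\|_{\mathbf p'}=\mu(E)^\theta$ and $\|E\|_{\mathbf q'}=\mu(E)^{1-\theta}$. Hence
$$\phi_j:=(2^{-j}\tilde a_j)^{1/\theta}\ge\mu\{f>2^j\},\qquad\psi_k:=(2^{-k}\tilde b_k)^{1/(1-\theta)}\ge\mu\{g>2^k\}.$$
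These numbers are positive because $c_l(y)>0$. By (C), the ratios $\phi_{j+1}/\phi_j$ and $\psi_{k+1}/\psi_k$ lie in a fixed compact subinterval of $(0,1)$.

Let $j$ be the largest integer with $\phi_j\ge\psi_{l-j}$, and put $k=l-j$. Then $\phi_j\approx\psi_k$. So each of $j,k$ determines the other up to boundedly many choices. Since $\{fg>2^l\}\subset\{f>2^j\}\cup\{g>2^k\}$,
$$\mu\{fg>2^l\}\lesssim\phi_j+\psi_k\approx\phi_j^\theta\psi_k^{1-\theta}=2^{-l}\tilde a_j\tilde b_k .$$

If $\theta=1$, choose $k$ with $2^k<\|g(\cdot,y)\|_\infty\le2^{k+1}$, and put $j=l-k$. Then $b_k=2^k$ and
$$c_l\le2^l\mu\{f>2^{j-1}\}=2a_{j-1}b_k\lesssim\tilde a_j\tilde b_k.$$
This proves the claim.

### Step 2: passage to entropy

Let $c^M$ be the restriction of $c$ to $\{|l|\le M,\ |j(l,y)|\le M\}$. It suffices to prove (2) for nonzero $c^M$, uniformly in $M$.

By Lemma 6, choose a tame vector $(Y,L)=(Y_\kappa,\dots,Y_d,L)$ that comes within $1$ of equality for $c^M$ and the exponents $(\mathbf r'',u)$. Then $c^M_L(Y)>0$ almost surely. Put
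$$J=j(L,Y),\qquad K=L-J,\qquad V=(J,K).$$
The vector $(Y,J,K)$ is tame. Apply Lemma 6 to $\tilde a$ with $(Y,J)$ and to $\tilde b$ with $(Y,K)$. By (3), the logarithm of the ratio of the two sides of (2), with $c^M$ in place of $c$, is at most a constant plus
$$\begin{aligned}D={}&\frac{H(L)}u-\frac{H(J)}s-\frac{H(K)}t\\&+\sum_{i=\kappa}^d\Big[\frac{H(Y_i\mid Y_{>i},L)}{r_i}-\frac{H(Y_i\mid Y_{>i},J)}{p_i}-\frac{H(Y_i\mid Y_{>i},K)}{q_i}\Big].\end{aligned}$$
We must show $D\le C$.

For $Z\in\{J,K,L,V\}$ define the numbers
$$Z_0=H(Z\mid Y),\qquad Z_i=H(Z\mid Y_{>i})-H(Z\mid Y_i,Y_{>i})\quad(\kappa\le i\le d).$$
For $i\ge\kappa$, $Z_i$ is the conditional mutual information of $Z$ and $Y_i$ given $Y_{>i}$. Thus
$$H(Y_i\mid Y_{>i},Z)=H(Y_i\mid Y_{>i})-Z_i,\qquad H(Z\mid Y_{>i})=Z_0+\sum_{h=\kappa}^iZ_h.\tag4$$
Since $J,K,L$ are functions of $V$, data processing gives
$$0\le J_i,K_i,L_i\le V_i.\tag5$$

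Set
$$P_i=\frac1{p_i}-\frac1s,\qquad Q_i=\frac1{q_i}-\frac1t,\qquad R_i=\frac1u-\frac1{r_i},$$
so that $P_i+Q_i+R_i=-\varepsilon$. Substitute (4) into $D$. The terms $H(Y_i\mid Y_{>i})$ cancel, leaving
$$D=\frac{L_0}u-\frac{J_0}s-\frac{K_0}t+\sum_{i=\kappa}^d(P_iJ_i+Q_iK_i+R_iL_i).$$

### Step 3: the entropy inequality

Let $P_i^*=\max(0,P_i,\dots,P_d)$, with $P^*_{d+1}=0$ and $P_0^*=P_\kappa^*$. Define $Q_i^*,R_i^*$ likewise, and put $S_i=P_i^*+Q_i^*+R_i^*$. For $\kappa\le i\le d$, conditions (P), (Q), (R) say exactly that
$$Q_i+R_i+P_i^*\le0,\qquad P_i+R_i+Q_i^*\le0,\qquad P_i+Q_i+R_i^*\le0.\tag6$$

We first show
$$S_i\le S_\kappa\le\varepsilon.\tag7$$
The first inequality is clear, and so is the second if $S_\kappa=0$. Otherwise take the largest $i$ with $S_i=S_\kappa$. One of the three maxima drops from $i$ to $i+1$; by the symmetry of (6), say $P_i^*>P_{i+1}^*$. Then $P_i^*=P_i$, and (6) gives
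$$S_\kappa=S_i\le P_i-(P_i+R_i)-(P_i+Q_i)=\varepsilon.$$

Because $J+K=L$, any two of $J,K,L$ determine $V$. In particular,
$$H(K\mid Y_{>i})+H(L\mid Y_{>i})-H(V\mid Y_{>i})\ge0.$$
Multiply by $P_i^*-P_{i+1}^*\ge0$, sum over $\kappa\le i\le d$, and use (4). With $I=\{0\}\cup\{\kappa,\dots,d\}$, this gives
$$\sum_{i\in I}P_i^*(K_i+L_i-V_i)\ge0.$$
Add this sum and its two analogues to $D$. We obtain $D\le\sum_{i\in I}D_i$, where
$$\begin{aligned}D_i={}&P_iJ_i+Q_iK_i+R_iL_i+P_i^*(K_i+L_i-V_i)\\&+Q_i^*(J_i+L_i-V_i)+R_i^*(J_i+K_i-V_i)\end{aligned}$$
and $(P_0,Q_0,R_0)=(-1/s,-1/t,1/u)$.

Let $i\ge\kappa$. For fixed $V_i$, the quantity $D_i$ is affine in $(J_i,K_i,L_i)$, which lies in the cube $[0,V_i]^3$ by (5). Up to symmetry, its values at the vertices are:

| $(J_i,K_i,L_i)$ | $D_i$ |
|---|---|
| $(0,0,0)$ | $-S_iV_i$ |
| $(V_i,0,0)$ | $(P_i-P_i^*)V_i$ |
| $(0,V_i,V_i)$ | $(Q_i+R_i+P_i^*)V_i$ |
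| $(V_i,V_i,V_i)$ | $(S_i-\varepsilon)V_i$ |

All are nonpositive by (6) and (7). Hence $D_i\le0$.

It remains to bound $D_0$. Given $Y$, the variables $L$ and $V$ determine each other, so $V_0=L_0$.

If $\theta<1$, the claim gives $L_0-C\le J_0,K_0\le L_0$. Therefore $D_0\le(S_\kappa-\varepsilon)L_0+C'\le C'$.

If $\theta=1$, then $K_0=0$ and $J_0=L_0$, so
$$D_0=\Big(\frac1u-\frac1s+Q_\kappa^*\Big)L_0.$$
Here $q_1=\infty$, so (Q) with $i=1$ gives $1/u\le1/s$ and $1/q_m\le\varepsilon$ for all $m$. These imply $Q_\kappa^*\le1/s-1/u$, and hence $D_0\le0$.

In both cases $D$ is bounded by a constant, which proves (2). ∎

## 4. Necessity in Theorem 1, and Corollary 2

Assume (1). By symmetry again assume $\theta>0$.

**The case $\kappa=d+1$.** Take disjoint boxes $E_1,\dots,E_N$ with $\|E_\xi\|_{\mathbf r}=2^{-\xi}$, and put
$$f=\sum_\xi2^{\theta\xi}\chi_{E_\xi},\qquad g=\sum_\xi2^{(1-\theta)\xi}\chi_{E_\xi}.$$
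By (A), inequality (1) gives $N^{1/u}\lesssim N^{1/s+1/t}$ if $\theta<1$, and $N^{1/u}\lesssim N^{1/s}$ if $\theta=1$. Letting $N\to\infty$ gives all the required conditions.

**The case $\kappa\le d$.** Fix $\iota<\kappa$ with $r_\iota<\infty$. Then $v_\iota$ and $v_\kappa$ are linearly independent.

Fix $\kappa\le i\le m\le d$ and $M\in\{1,N\}$. Let $j,k$ be integer-valued functions of $(\xi,\eta)\in\{1,\dots,N\}\times\{1,\dots,M\}$. Choose boxes $E_{\xi\eta}$ whose sides have measure $1$, except for sides $\iota$ and $\kappa$. By linear independence, these two measures can be chosen so that
$$\|E_{\xi\eta}\|_{\mathbf p}=2^{-j},\qquad\|E_{\xi\eta}\|_{\mathbf q}=2^{-k},\qquad\text{and hence}\qquad\|E_{\xi\eta}\|_{\mathbf r}=2^{-j-k}.$$

Position the sides as follows.

* The $i$th sides are pairwise disjoint.
* If $m>i$, the $m$th sides depend only on $\eta$ and are disjoint for distinct $\eta$.
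* All other sides are cubes centred at the origin.

The construction uses only the following property of the measures:

$(*)$ those of sides $h>i$ do not depend on $\xi$, and those of sides $h>m$ are constant.

For fixed $\eta$ the boxes are separated at level $i$. Unions of boxes belonging to different values of $\eta$ are separated at level $m$. Applying (B) twice, we get for every set $S$ of pairs
$$\Big\|\bigcup_SE_{\xi\eta}\Big\|_{\mathbf p}=\Big\|\,\big\|\chi_S(\xi,\eta)\,\|E_{\xi\eta}\|_{\mathbf p}\big\|_{\ell^{p_i}_\xi}\Big\|_{\ell^{p_m}_\eta}.$$
Put $f=\sum2^j\chi_{E_{\xi\eta}}$ and $g=\sum2^k\chi_{E_{\xi\eta}}$. By (A),
$$\|f\|_{\mathbf p,s}\approx\begin{cases}N^{1/p_i}M^{1/s}&\text{if }j=\eta,\\N^{1/s}M^{1/p_m}&\text{if }j=\xi\text{ or }j=\eta\pm\xi.\end{cases}$$
Indeed, in the second case $j$ takes fewer than $2N$ values, each at most once for a given $\eta$, and $\gtrsim N$ values are taken $\gtrsim M$ times. The corresponding formulas hold for $g$ and $fg$.

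The choice $(j,k)=(\xi,\eta-\xi)$ gives
$$N^{1/r_i}M^{1/u}\lesssim N^{1/s+1/t}M^{1/r_m}.$$
Taking $M=1$ and $M=N$ yields (R). The case $i=m$ includes $\varepsilon\ge0$.

The choice $(j,k)=(\xi,\eta)$ gives
$$N^{1/u}M^{1/r_m}\lesssim N^{1/s+1/q_i}M^{1/p_m+1/t},$$
which yields (Q). The choice $(j,k)=(\eta,\xi)$ yields (P) in the same way.

Finally suppose $\theta=1$, so $q_\iota=\infty$. For $(j,k)=(\xi,\eta)$, the measure of side $\kappa$ is then determined by $\eta$ alone. So $(*)$ also holds for $i=\iota$ and $m\ge\kappa$, and we obtain (Q) for these pairs. Since $q_h=\infty$ for all $h<\kappa$ and $\varepsilon\ge0$, this gives (Q) for all $1\le i\le m\le d$. ∎

**Proof of Corollary 2.** If $\kappa\le d$, then $r_\kappa<\infty$ and (R) fails for $s=t=\infty$.

Let $\kappa=d+1$. If $\theta\in\{0,1\}$, one factor is measured in $L^\infty$ and the best constant is $1$. Otherwise normalize $\|f\|_{\mathbf p,\infty}=\|g\|_{\mathbf q,\infty}=1$. The set function $\nu(E)=\|E\|_{\mathbf r}^{r_*}=\|E\|_{\mathbf r/r_*}$ is subadditive. For $w>0$,
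$$\nu\{f>(\theta w)^{-\theta/r_*}\}\le\theta w,\qquad\nu\{g>((1-\theta)w)^{-(1-\theta)/r_*}\}\le(1-\theta)w.$$
Thus $\nu\{fg>C_0w^{-1/r_*}\}\le w$, which says $\|fg\|_{\mathbf r,\infty}\le C_0$.

For sharpness, let $\tau$ be a coordinate of a variable $x_i$ with $r_i=r_*$. On the unit cube take $f=\tau^{-\theta/r_*}$ and $g=(1-\tau)^{-(1-\theta)/r_*}$, and let both vanish elsewhere. Both have weak norm $1$, and $fg\ge C_0$ on the cube. ∎

## 5. The operator $T_\gamma$

Write $T=T_\gamma$, $\sigma_{\mathbf p}=\sum n_i/p_i$ and $B_R=\{|x|<R\}$.

### Sufficiency in Theorem 3

Assume condition 1, so that $\gamma=\sigma_{\mathbf r}-\sigma_{\mathbf p}$.

**Step 1.** *If $z=d+1$, then $T:L^{\mathbf p,s}\to L^{\mathbf r,s}$ is bounded, provided $\sigma_{\mathbf p}>0$ or $s=\infty$.*

This is a direct form of the Marcinkiewicz argument. Choose $0<\delta<1$ with $(1+\delta)/p_i<1/r_i$ whenever $r_i<\infty$. Since $\|E\|_{\mathbf p/\lambda}=\|E\|_{\mathbf p}^\lambda$, Hölder's inequality gives
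$$\|E\cap B_R\|_{\mathbf r}\lesssim\|E\|_{\mathbf p}^{\lambda}R^{\sigma_{\mathbf r}-\lambda\sigma_{\mathbf p}},\qquad\lambda=1\pm\delta.\tag8$$

Let $0\ne f\in L^{\mathbf p,s}$ and $a_j=2^j\|\{f>2^j\}\|_{\mathbf p}$. Up to a null set,
$$\{Tf>2^l\}\subset\bigcup_jE_{jl},\qquad E_{jl}=\{f>2^j,\ |x|^\gamma<2^{j+1-l}\}.$$
Apply (8) with $R^\gamma=2^{j+1-l}$ and the bound $\|\{f>2^j\}\|_{\mathbf p}\le2^{-j}\tilde a_j$. This gives
$$2^l\|E_{jl}\|_{\mathbf r}\lesssim\tilde a_j\min_\pm\big(2^{-j}\tilde a_jR^{-\sigma_{\mathbf p}}\big)^{\pm\delta}=\tilde a_j2^{-\delta|\beta l-w_j|},$$
where $\beta=\sigma_{\mathbf p}/\gamma$ and $w_j=j+\beta(j+1)-\log_2\tilde a_j$. For $\varrho=\min(1,s,r_1,\dots,r_d)$, it follows that
$$\big(2^l\|\{Tf>2^l\}\|_{\mathbf r}\big)^\varrho\lesssim\sum_j2^{-\varrho\delta|\beta l-w_j|}\,\tilde a_j^{\varrho}.$$
By (C), $w_{j+1}-w_j\ge1/2$. So the sums of this kernel over $j$ are uniformly bounded, and it is bounded on $\ell^\infty$. If $\beta>0$, its sums over $l$ are also uniformly bounded, and Schur's test gives boundedness on $\ell^{s/\varrho}$. Now (A) and (C) finish the step.

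**Step 2.** *If $r_d<p_d$, then $T:L^{\mathbf p,r_d}\to L^{\mathbf r,p_d}$ is bounded.*

Put
$$A_k=\{x:2^k\le|x_d|^\gamma<2^{k+1}\},\qquad e(j,k)=2^j\|\{f>2^j\}\cap A_k\|_{\mathbf p}.$$
Up to a null set, $\{Tf>2^l\}$ is the union over $k\in\mathbb Z$ and $h\ge0$ of
$$G_{lhk}=\{Tf>2^l\}\cap A_k\cap\{2^{k+h}\le|x|^\gamma<2^{k+h+1}\}.$$
On this set $f>2^{l+k+h}$, $|x_d|^\gamma\lesssim2^k$, and $|x_i|^\gamma\lesssim2^{k+h}$ for $i<d$. Hölder's inequality therefore gives
$$2^l\|G_{lhk}\|_{\mathbf r}\lesssim2^{-\delta h}e(l+k+h,k),\qquad\delta=\frac{n_d}\gamma\Big(\frac1{r_d}-\frac1{p_d}\Big)>0.$$
Use (B) at level $d$, substitute $j=l+k+h$, and apply Minkowski's inequality, which is valid since $r_d\le p_d$:
$$\begin{aligned}\Big\|2^l\big\|\textstyle\bigcup_kG_{lhk}\big\|_{\mathbf r}\Big\|_{\ell_l^{p_d}}&\lesssim2^{-\delta h}\big\|\,\|e(j,j-l-h)\|_{\ell_j^{r_d}}\big\|_{\ell_l^{p_d}}\\&\le2^{-\delta h}\big\|\,\|e(j,k)\|_{\ell_k^{p_d}}\big\|_{\ell_j^{r_d}}\approx2^{-\delta h}\|f\|_{\mathbf p,r_d}.\end{aligned}$$
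Summing in $h$ by $\varrho$-subadditivity finishes the step.

**Step 3.** Now assume conditions 1–3. Let $b=z-1$ if $z>m$, and $b=m$ if $z<m$. Write $x=(x',y)$ with $x'=(x_1,\dots,x_b)$, and split the exponents accordingly.

Multiplication by $|x'|^{-\gamma}$ maps $L^{\mathbf p',s}$ to $L^{\mathbf r',u}$. If $z>m$, this follows from Step 1 and condition 2. If $z<m$, it follows from Step 2 and condition 3 with $i=m$.

For $i>b$, condition 3 gives $s\le p_i=r_i\le u$. Since $|x|^{-\gamma}\le|x'|^{-\gamma}$, Minkowski's inequality in the outer variables (compare [CS, Theorem 2.4] and [M]) gives
$$\|Tf\|_{\mathbf r,u}\le\big\|\,\|Tf(\cdot,y)\|_{\mathbf r',u}\big\|_{\mathbf p''}\lesssim\big\|\,\|f(\cdot,y)\|_{\mathbf p',s}\big\|_{\mathbf p''}\le\|f\|_{\mathbf p,s}.\qquad∎$$

### Necessity in Theorem 3

Dilation gives $\gamma=\sigma_{\mathbf r}-\sigma_{\mathbf p}$. Testing on boxes in $\{1<|x|<2\}$ whose $i$th side shrinks gives $r_i\le p_i$. This is condition 1.

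We now use boxes $E_1,\dots,E_N$. Each side of $E_\xi$ is either the shell $\{2^\xi<|x_h|<2^{\xi+1}\}$ or a subset of the unit ball, and at least one side is a shell. Thus $|x|\approx2^\xi$ on $E_\xi$. All Lorentz norms are computed by (A).

If $\sigma_{\mathbf p}>0$, let all sides be shells and take $f=\sum2^{-\sigma_{\mathbf p}\xi}\chi_{E_\xi}$. Then $\|f\|_{\mathbf p,s}\approx N^{1/s}$ and $\|Tf\|_{\mathbf r,u}\approx N^{1/u}$, so $s\le u$.

If $p_1=\dots=p_m=\infty$, which includes the case $\sigma_{\mathbf p}=0$, use shells for $h\le m$ and unit balls for $h>m$. For $f=\sum\chi_{E_\xi}$ we get $\|f\|_{\mathbf p,s}\approx1$ and $\|Tf\|_{\mathbf r,u}\approx N^{1/u}$, so $u=\infty$. This proves condition 2.

Finally let $\max(m,z)\le i\le d$. Use shells exactly for those $h$ with $r_h<p_h$, so that
$$\|E_\xi\|_{\mathbf r}\approx2^{\gamma\xi}\|E_\xi\|_{\mathbf p}.$$
Use full unit balls for $h>i$, and make the $i$th sides disjoint. The boxes are then separated at level $i$. Shrinking side $z$ preserves these properties, so we may prescribe the numbers $\|E_\xi\|_{\mathbf p}$ to be any sufficiently small positive numbers. For small $\delta=\delta(N)$ we make two tests.

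* Take $\|E_\xi\|_{\mathbf p}=\delta2^{-\gamma\xi}$ and $f=\sum2^{\gamma\xi}\chi_{E_\xi}$. Then $\|f\|_{\mathbf p,s}\approx\delta N^{1/s}$ and $\|Tf\|_{\mathbf r,u}\approx\delta N^{1/r_i}$. Hence $s\le r_i$.
* Take $\|E_\xi\|_{\mathbf p}=\delta$ and $f=\sum\chi_{E_\xi}$. Then $\|f\|_{\mathbf p,s}\approx\delta N^{1/p_i}$ and $\|Tf\|_{\mathbf r,u}\approx\delta N^{1/u}$. Hence $p_i\le u$. ∎

### Proof of Theorem 4

Normalize the minimum on the right to be $1$. Whichever norm attains it,
$$\|\chi_{\{f>2^j\}}\|_{W^{\mathbf p}}\le2^{-j}.$$
Kolmogorov's inequality states that $\|\phi\|_{L^r(U)}\lesssim|U|^{1/r-1/p}\|\phi\|_{L^{p,\infty}}$ for $r<p$. Applied in each variable with exponents $r_i<p_i/\lambda$, it proves (8) with $\|\chi_E\|_{W^{\mathbf p}}$ in place of $\|E\|_{\mathbf p}$. The argument of Step 1, with $s=\infty$ and $\tilde a_j$ replaced by $1$, then gives $\|Tf\|_{\mathbf r,\infty}\lesssim1$.

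The same version of (8) gives
$$2^j\|\{f>2^j\}\cap B_R\|_{\mathbf r}\lesssim R^{\sigma_{\mathbf r}-\sigma_{\mathbf p}}\min_\pm(2^{-j}R^{-\sigma_{\mathbf p}})^{\pm\delta}.$$
Summing $\varrho$th powers in $j$ yields
$$\|f\chi_{B_R}\|_{\mathbf r}\lesssim R^{\sigma_{\mathbf r}-\sigma_{\mathbf p}}.$$
This estimate used only $r_i<p_i$. It therefore holds for the vectors $\mathbf r^\pm$ obtained by replacing $1/r_d$ with $1/r_d\pm\delta'$, for small $\delta'>0$. Summing over dyadic shells gives
$$\|\chi_{B_R}Tf\|_{\mathbf r^+}\lesssim R^{\delta'n_d},\qquad\|\chi_{B_R^c}Tf\|_{\mathbf r^-}\lesssim R^{-\delta'n_d}.$$
Given $\lambda>0$, choose $R$ with $\lambda=R^{-n_d/r_d}$. Chebyshev's inequality, applied to the two pieces, gives
$$\big|\{x_d:\|Tf(\cdot,x_d)\|_{(r_1,\dots,r_{d-1})}>\lambda\}\big|\lesssim\sum_\pm\big(R^{\pm\delta'n_d}/\lambda\big)^{r_d^\pm}=2\lambda^{-r_d}.\qquad∎$$

## 6. Proof of Theorem 5

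We symmetrize by the Brunn–Minkowski inequality, as in [C]. We then use the Prékopa–Leindler inequality in logarithmic coordinates, a device from K. Ball's proof of the functional Santaló inequality (see [L]). That inequality states: if nonnegative measurable functions on $\mathbb R$ satisfy
$$\phi(v)^\alpha\psi(w)^{1-\alpha}\le\Phi(\alpha v+(1-\alpha)w)\quad\text{for all }v,w,$$
then $(\int\phi)^\alpha(\int\psi)^{1-\alpha}\le\int\Phi$.

We may assume $f,g\ne0$. Put $F=|f|^p$ and $G=|g|^q$. By homogeneity, it suffices to show that
$$F(x)^\alpha G(y)^{1-\alpha}|x-y|^n\le1\quad\text{a.e.}\tag9$$
implies
$$\Big(\int F\Big)^\alpha\Big(\int G\Big)^{1-\alpha}\le|\mathbb S^{n-1}|\,\alpha^\alpha(1-\alpha)^{1-\alpha}B(n\alpha,n(1-\alpha)).\tag{10}$$

Let $F^*,G^*$ be the radial profiles of the symmetric decreasing rearrangements. Suppose $r,s>0$, $0<a<F^*(r)$ and $0<b<G^*(s)$. The sets $\{F>a\}$ and $\{G>b\}$ have at least the volumes of balls of radii $r$ and $s$.

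By (9), any density points $x$ and $y$ of these two sets satisfy $|x-y|\le(a^\alpha b^{1-\alpha})^{-1/n}$. The Brunn–Minkowski inequality, applied to the set of such differences $x-y$, gives $r+s\le(a^\alpha b^{1-\alpha})^{-1/n}$. Hence
$$F^*(r)^\alpha G^*(s)^{1-\alpha}(r+s)^n\le1\qquad(r,s>0).$$

Substitute $r=e^{\alpha v}$ and $s=e^{-(1-\alpha)w}$, and put
$$\phi(v)=r^nF^*(r),\qquad\psi(w)=s^nG^*(s),\qquad\Phi(\zeta)=\frac{e^{n\alpha\zeta}}{(1+e^\zeta)^n}.$$
Then
$$\phi(v)^\alpha\psi(w)^{1-\alpha}\le\frac{(r/s)^{n\alpha}}{(1+r/s)^n}=\Phi(\alpha v+(1-\alpha)w).$$
Moreover,
$$\int F=\alpha|\mathbb S^{n-1}|\int\phi,\qquad\int G=(1-\alpha)|\mathbb S^{n-1}|\int\psi,\qquad\int\Phi=B(n\alpha,n(1-\alpha)).$$
So the Prékopa–Leindler inequality gives (10).

For the stated extremals, $F=(1+|x|^{1/\alpha})^{-n}$ and $G=(1+|y|^{1/(1-\alpha)})^{-n}$. They satisfy (9), because Hölder's inequality in $\mathbb R^2$ gives
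$$|x-y|\le|x|\cdot1+1\cdot|y|\le(|x|^{1/\alpha}+1)^\alpha(1+|y|^{1/(1-\alpha)})^{1-\alpha}.$$
For this pair $\phi=\psi=\Phi$, so equality holds in (10). ∎
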